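\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\d\Gamma}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Local decay for a dressed electron]{Local Decay for a Dressed Electron: Large Momenta, Large Coupling and the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

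\begin{abstract}
We study the limiting absorption principle for an electron of total momentum $P$ in non-relativistic quantum electrodynamics. At weak coupling we prove it at all energies above the ground state energy $E(P)$ if $|P|\le p_c$, for any $p_c<1$. At a fixed distance from $E(P)$ we prove it for larger momenta as well, in the Cherenkov regime. At arbitrary coupling we prove it just above $E(P)$ whenever $|\nabla E(P)|<1$, and up to the Cherenkov threshold outside a closed set of Hausdorff dimension zero. We also find the exact order of growth of the weighted resolvent at $E(P)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the continuous spectrum of a single non-relativistic electron coupled to the quantized electromagnetic field. The Hamiltonian commutes with translations, so it splits into operators $H(P)$ labelled by the total momentum $P\in\R^3$. We work with one $P$ at a time and write $E(P)$ for the bottom of the spectrum.

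Chen, Faupin, Fr\"ohlich and Sigal \cite{CFFS} proved a limiting absorption principle (LAP) for $H(P)$ on $(E(P),\infty)$, for $|P|\le1/40$ and a small coupling constant $\alpha$. They bounded the weighted resolvent by $O(\sigma^{-1})$ at distance $\sigma$ from $E(P)$, and left open the best range of momenta and the best bound in $\sigma$. To our knowledge theirs is still the strongest LAP for this model. We extend it to large momenta and to large coupling, and we determine the best bound in $\sigma$.

The mass shell $P\mapsto E(P)$ was analyzed in \cite{CFP,FP} for small $\alpha$ and $|P|<1/3$. Hasler and Siebert \cite{HS2} constructed non-Fock ground states for all $\alpha$ and almost all $|P|<1$. For $|P|>1$ the bare electron is faster than light and should radiate. A partial result in this direction, for massless scalar bosons, is due to De Roeck, Fr\"ohlich and Pizzo \cite{DFP}. For \emph{massive} bosons, Mourre theory is available at any coupling below the two-boson threshold \cite{MR}, and at weak coupling in the Cherenkov regime \cite{DS}. For \emph{bound} electrons, see \cite{BFSS,FGS,BF} at weak coupling, and \cite{GGM} for confined, linearly coupled models at any coupling. The power law that we find at $E(P)$ is the one predicted by the theory of Bloch and Nordsieck \cite{BN}; see \cite{Re} for a recent physical discussion.

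The main symbols are collected in Appendix \ref{app:not}. \\

\noindent\textbf{Definition of the model}\\
Let $\F$ be the symmetric Fock space over $L^2(\R^3\times\mathbb Z_2)$, with vacuum $\Omega$. We suppress the polarization index; integrals over $k$ include the sum over it. We set $\hat k=k/|k|$ and
\[
H_f=\dG(|k|),\qquad P_f=\dG(k),\qquad \Phi(h)=a^*(h)+a(h).
\]
The polarization vectors $\varepsilon_1,\varepsilon_2$ are measurable functions of $\hat k$ that complete $\hat k$ to a real orthonormal basis. The cutoff $\kappa\in C_0^\infty(\{|k|\le\Lambda\};[0,1])$ equals $1$ for $|k|\le3\Lambda/4$. The Hamiltonian of \cite{CFFS} is
\begin{equation}
H(P)=\tfrac12v^2+H_f,\qquad v=P-P_f-\Phi(g),\qquad g(k)=\alpha^{1/2}\frac{\kappa(k)}{(2|k|)^{1/2}}\,\varepsilon(k).
\end{equation}
For every $\alpha\ge0$ it is self-adjoint on $D(H_f)\cap D(P_f^2)$, and this remains true if $\kappa$ is cut off in the infrared \cite{Hi,LMS,HS1}. We often write $H$ and $E$ for $H(P)$ and $E(P)$. \\

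\noindent\textbf{Main results}\\
Put $y=\i\nabla_k$, $W=(1+\dG(\la y\ra))^{-1}$ and $J_\pm=\{z:\Re z\in J,\ 0<\pm\Im z\le1\}$. We say that \emph{the LAP holds on} a set $I\subset\R$ if, for all compact intervals $J\subset I$ and all $1/2<s\le1$,
\[
\sup_{z\in J_\pm}\|W^s(H-z)^{-1}W^s\|<\infty,
\]
and the boundary values on $J$ exist and are H\"older continuous of order $s-1/2$. This is the conclusion of the main theorem of \cite{CFFS}.

\begin{theorem}[Weak coupling]\label{thm:weak}
\leavevmode
\begin{itemize}
\item[(a)] For every $p_c<1$ there is $\alpha_0>0$ such that, for $|P|\le p_c$ and $0\le\alpha\le\alpha_0$, the LAP holds on $(E(P),\infty)$.
\item[(b)] For every $p_c<\infty$ and $\delta>0$ there is $\alpha_0>0$ such that, for $|P|\le p_c$ and $0<\alpha\le\alpha_0$, the LAP holds on $[E(P)+\delta,\infty)$. Here $\varepsilon_1,\varepsilon_2$ are the unit vectors of spherical coordinates with polar axis along $P$.
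\end{itemize}
\end{theorem}

The choice of polarization vectors in (b) affects the weight, but not the spectrum. Next we drop the smallness of $\alpha$. Define the \emph{Cherenkov threshold} by $\Sigma=\frac12+\inf_{P'}E(P')$.

\begin{theorem}[Arbitrary coupling]\label{thm:all}
Let $\alpha>0$ and $P\in\R^3$.
\begin{itemize}
\item[(a)] If $E$ is differentiable at $P$ and $|\nabla E(P)|<1$, then the LAP holds on $(E(P),E(P)+\delta]$ for some $\delta>0$.
\item[(b)] The LAP holds outside a closed set $\T\subset\R$ such that $\T\cap(-\infty,\Sigma)$ has Hausdorff dimension zero.
\end{itemize}
\end{theorem}

The function $E(P)-P^2/2$ is concave. If $\kappa$ is radial, then $E$ is radial and minimal at $0$, and $|\nabla E(P)|\le|P|$ wherever the gradient exists; see \cite{HS2}. In that case $E(P)<\Sigma$ for all $|P|<1$, and (a) applies to $P=0$ and to all $|P|<1$ outside countably many spheres.

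\begin{theorem}[The threshold]\label{thm:sharp}
Let $\alpha\ge0$, and suppose that
\begin{equation}\label{reg}
E(P+q)=E(P)+u\cdot q+O(|q|^{1+a})\quad(q\to0),\qquad\text{with } a>0,\ |u|<1 .
\end{equation}
Define
\begin{equation}\label{gamma}
\gamma=\frac\alpha2\int_{S^2}\frac{u^2-(n\cdot u)^2}{(1-n\cdot u)^2}\,\d n=4\pi\alpha\Big(\frac{\operatorname{artanh}|u|}{|u|}-1\Big).
\end{equation}
There is $\delta>0$ such that, for $1/2<s\le1$, $J=[E+\sigma,E+\delta]$ and $\sigma\downarrow0$,
\begin{equation}\label{sharp}
\sup_{z\in J_\pm}\|W^s(H-z)^{-1}W^s\|\asymp
\begin{cases}\sigma^{\gamma-1},&\gamma<1,\\ \log(1/\sigma),&\gamma=1,\\ 1,&\gamma>1.\end{cases}
\end{equation}
Condition \eqref{reg} holds for almost every $P$ with $|\nabla E(P)|<1$. In the setting of Theorem \ref{thm:weak}(a) it holds for every $|P|\le p_c$, if $\alpha_0$ is small enough.
\end{theorem}

Here $\asymp$ means that the ratio is bounded above and below by positive constants independent of $\sigma$. So the bound $O(\sigma^{-1})$ of \cite{CFFS} is sharp exactly when $\alpha\nabla E(P)=0$.

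One expects the LAP on all of $(E(P),\infty)$ for every $\alpha>0$ and every $P$. We do not prove this. At weak coupling we miss, for $|P|$ near or above $1$, a layer above $E(P)$ whose width tends to zero with $\alpha$. At large coupling we do not show that $\T\cap(E(P),\Sigma)$ is empty, and we say nothing about energies above $\Sigma$. \\

\noindent\textbf{Physical interpretation of the results}\\
The variable $y$ is the position of a photon relative to the electron. Kato's theory of smooth operators turns the LAP into the statement that photons leave the electron.

\begin{corollary}
On each compact interval $J$ on which the theorems above give the LAP, the spectrum of $H$ is purely absolutely continuous, and for $s>1/2$
\[
\int_\R\|W^se^{-\i tH}\one_J(H)\psi\|^2\,\d t\le C\|\psi\|^2 .
\]
\end{corollary}

For $|P|>1$ and $\alpha=0$, the eigenvalue $P^2/2$ lies at distance $(|P|-1)^2/2$ above $E(P)$. By Theorem \ref{thm:weak}(b), any sufficiently weak coupling dissolves it and leaves no singular spectrum nearby. This is Cherenkov radiation.

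The number $\gamma$ is the mean number of photons per unit of $\log|k|$ in the cloud of an electron with velocity $u$. A localized state lacks the soft part of this cloud, which is why the pole at $E(P)$ is weakened. The case $\gamma>1$ does occur. Indeed, if $\alpha$ is fixed and $\Lambda\to0$, then $E(P)\to P^2/2$ on the unit ball, and concavity gives $\nabla E(P)\to P$. \\

\noindent\textbf{Strategy of the proof}\\
All estimates rest on Mourre's method \cite{Mo}. For $|P|>1$ the commutator with the generator of dilatations can be negative, but only on states in which the electron is faster than light. We show that a nearly stationary state of this kind contains photons moving at an angle to $P$. This is a form of the golden rule; compare \cite{BFSS}. A large multiple of the generator of dilatations \emph{transverse} to $P$ detects these photons and restores positivity.

Near $E(P)$ we separate the photons of momentum below $\tau$ and use a cut-off generator of dilatations, as in \cite{FGS,CFFS}. We keep the coupling of these photons to the mean velocity $u$, which gives the solvable model of \cite{BN,Fr}. What remains is small because the velocity fluctuates little at low energy, and not because $\alpha$ is small. The idea of controlling the velocity through the regularity of $E$ comes from \cite{AFGG,CFFS}; see also \cite{HS2}. We follow the spectrum from scale to scale in the spirit of \cite{Pi,CFP}, but without assuming a simple ground state. The same comparison yields a recursion for the spectral measure, and with it \eqref{sharp}.

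Below $\Sigma$ the electron is slower than light, a fact exploited in \cite{FGSc}. If the Mourre estimate fails at such an energy, we find a state that emits no radiation and whose soft cloud is asymptotically scale invariant. Such states have too little entropy to fill a set of energies of positive dimension. \\

\noindent\textbf{Organization of the paper}\\
Section \ref{sec:away} proves Theorem \ref{thm:weak}(b). Section \ref{sec:low} contains the low energy decomposition. It is used in Section \ref{sec:mourre} for Theorems \ref{thm:weak}(a) and \ref{thm:all}(a), and in Section \ref{sec:sharp} for Theorem \ref{thm:sharp}. Section \ref{sec:inter} proves Theorem \ref{thm:all}(b). Appendices \ref{app:tech} and \ref{app:conj} collect technical estimates and the facts about conjugate operators.

The letters $c,C$ denote positive constants that may change from line to line. We write $\Re A\cdot A'$ for the symmetrized product, and $\|\psi\|_1=\|(H+1)^{1/2}\psi\|$.

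\section{Limiting absorption principle away from the ground state energy}\label{sec:away}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\tau>0$ and $M\ge0$ put
\begin{equation}\label{B}
V(k)=\chi(|k|/\tau)(k+Mk_\perp),\qquad D=V\cdot\nabla+\tfrac12\operatorname{div}V,\qquad B=\dG(\i D).
\end{equation}
Whenever $M\neq0$, we take $P$ along the third axis, set $k_\perp=(k_1,k_2,0)$, and use the polarization vectors of Theorem \ref{thm:weak}(b). By Lemma \ref{lem:C2}, $H\in C^2(B)$ and
\begin{equation}\label{comm}
H':=[H,\i B]=\dG(V\cdot\hat k)-\Re v\cdot Y',\qquad Y'=\dG(V)+\Phi(Dg).
\end{equation}
States of bounded energy contain only photons of bounded momentum. On such states, for large $\tau$, we therefore have $H'=\cC_0+M\cC_\perp$, where
\begin{align*}
\cC_0&=H_f-\Re v\cdot\big(P_f+\Phi(D_0g)\big),&D_0&=k\cdot\nabla+\tfrac32,\\
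\cC_\perp&=Q-\Re v_\perp\cdot P_{f,\perp}-\Re v\cdot\Phi(D_\perp g),&D_\perp&=k_\perp\cdot\nabla+1,
\end{align*}
and $Q=\dG(k_\perp^2/|k|)$.

A \emph{Weyl sequence at $\lambda$} is a sequence of unit vectors $\psi_j\in\Ran\one(|H-\lambda|\le1/j)$. We write $\la\cdot\ra_j$ for the expectation in $\psi_j$. Let $\T_M$ be the set of $\lambda$ admitting a Weyl sequence with $\limsup\la\cC_0+M\cC_\perp\ra_j\le0$. Its complement is the open set on which a strict Mourre estimate holds locally. Theorem \ref{thm:abstract} and Lemma \ref{lem:weight} thus give the following criterion.

\begin{proposition}\label{prop:crit}
For all $\alpha$, $P$ and $M$, the set $\T_M$ is closed and the LAP holds on $\R\setminus\T_M$.
\end{proposition}

Let $p=P-P_f$, $H_0=p^2/2+H_f$ and $E^0(P)=\inf\sigma(H_0)=\max_{|q|\le1}(P\cdot q-q^2/2)$.

\begin{theorem}\label{thm:away}
Given $p_c<\infty$ and $0<\delta\le1$, there is $\alpha_0>0$ such that for $|P|\le p_c$ and $\alpha\le\alpha_0$:
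\begin{itemize}
\item[(a)] $\T_0$ does not meet $[P^2/2+\delta,\infty)$;
\item[(b)] if $\alpha>0$, then for some $M$ the set $\T_M$ does not meet $[E^0(P)+\delta,P^2/2+\delta]$.
\end{itemize}
\end{theorem}

By \eqref{pert}, $|E(P)-E^0(P)|\le C\alpha^{1/2}$. So Theorem \ref{thm:weak}(b) follows from Theorem \ref{thm:away} and Proposition \ref{prop:crit}. In the rest of this section $e=\alpha^{1/2}$ is small and $|P|\le p_c$.

\begin{lemma}\label{lem:comm}
We have $\cC_0\ge H+\frac12p^2-P\cdot p-Ce(H+1)$ and $\cC_\perp\ge\frac12Q-Ce^2(H+1)$.
\end{lemma}

\begin{proof}
Up to a form bounded by $Ce(H+1)$, $\cC_0$ equals $H_f-p\cdot P_f=H_0+\frac12p^2-P\cdot p$. This gives the first bound. Since $P_{f,\perp}=-v_\perp-\Phi(g_\perp)$,
\[
\cC_\perp=Q+v_\perp^2+\Re v_\perp\cdot\Phi(g_\perp-D_\perp g_\perp)-\Re v_3\Phi(h),\qquad h=D_\perp g_3 .
\]
The third term is at least $-v_\perp^2-Ce^2(H+1)$. By transversality, $|h|\le Ce|k_\perp||k|^{-3/2}\one_{|k|\le\Lambda}$, and hence $\|a(h)\psi\|\le Ce\|Q^{1/2}\psi\|$. The same bound holds for $a(k_3h)$. Using $[a(h),v_3]=-a(k_3h)-\la h,g_3\ra$, we get
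\[
|\la v_3\psi,\Phi(h)\psi\ra|\le Ce\|\psi\|_1\|Q^{1/2}\psi\|+Ce^2\|\psi\|^2 ,
\]
and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:rad}
Fix $0<\delta\le1$, $R\geq2$ and $\lambda_1$. Let $\mathcal P$ be the spectral projection of $p$ onto $\{1+\delta\le|p|\le R\}$. For small $e>0$, every Weyl sequence at $\lambda\le\lambda_1$ satisfies
\[
\la\mathcal P\ra_j\le Ce^{-1/2}\la Q\ra_j^{1/2}+Ce+o(1)\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
For $k=rn$ with $|n|=1$, put
\[
\Delta(p,k)=|k|-k\cdot p+\tfrac12k^2=\tfrac12r(r-r_0),\qquad r_0=2(n\cdot p-1).
\]
Let $d=\min(\delta,\Lambda/4)$ and $1+\delta\le|p|\le R$. The directions with $d/2\le r_0\le d$ form a band of area at least $\pi d/2R$. On this band $|p\cdot\varepsilon_1|+|p\cdot\varepsilon_2|\ge\delta^{1/2}$. Choose $d'>0$ so that the caps $|n_\perp|<d'$ have area less than $\pi d/4R$, and let $\mathcal K=\{|k|\le\Lambda/2,\ |k_\perp|\ge dd'/4\}$. The set $\{r:rn\in\mathcal K,\ |\Delta|\le e\}$ has length at most $Ce$ for every $n$. It has length at least $ce$ if $n$ lies in the band and outside the caps. Therefore the functions of $p$ defined by
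\[
F_k=e^{-1}\,\mathcal P\,\one_{\mathcal K}(k)\,\one(|\Delta(p,k)|\le e)\operatorname{sign}(p\cdot\varepsilon(k))
\]
satisfy
\[
\int|F_k|\,\d k\le C,\quad\int F_k^2\,\d k\le \frac Ce,\quad\int\Delta^2F_k^2\,\d k\le Ce,\quad\int F_k\,g(k)\cdot p\,\d k\ge ce\mathcal P .
\]
We have $H(P-k)+|k|=H+\Delta+k\cdot\Phi(g)$. Pairing the pull-through formula \eqref{pull} with $F_k\psi_j$ gives
\[
\int\la F_k\psi_j,g(k)\cdot v\psi_j\ra\,\d k=\int_{\mathcal K}\la(H-\lambda+\Delta+k\cdot\Phi(g))F_k\psi_j,a(k)\psi_j\ra\,\d k+o(1).
\]
The real part of the left side is at least $ce\la\mathcal P\ra_j-Ce^2$. Since $F_k$ commutes with $H_0$, we have $(H-\lambda)F_k=F_k(H-\lambda)+[H-H_0,F_k]$. By \eqref{pert} and the bounds on $F_k$,
\[
\int\|(H-\lambda+\Delta+k\cdot\Phi(g))F_k\psi_j\|^2\,\d k\le Ce+o(1).
\]
Finally $\int_{\mathcal K}\|a(k)\psi_j\|^2\d k\le C\la Q\ra_j$. The Cauchy--Schwarz inequality completes the proof.
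\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:away}]
Part (a) follows from Lemma \ref{lem:comm}, because $\frac12p^2-P\cdot p\ge-\frac12P^2$. For (b), use Lemma \ref{lem:rad} with $R=2p_c+2$ and with $\delta'=\delta/(2p_c+2)$ in place of $\delta$. Considering separately $|p|<1+\delta'$, $|p|>R$ and the region in between, we find
\[
\tfrac12p^2-P\cdot p\ge-E^0(P)-\delta'p_c-\tfrac12p_c^2\mathcal P .
\]
By Lemma \ref{lem:rad}, $\frac12p_c^2\la\mathcal P\ra_j\le\delta'+C_1e^{-1}\la Q\ra_j+Ce+o(1)$ for some constant $C_1$. So for $\lambda$ in the stated interval,
\[
\la\cC_0\ra_j\ge\tfrac12\delta-C_1e^{-1}\la Q\ra_j-Ce-o(1).
\]
With $M=2C_1/e$, Lemma \ref{lem:comm} gives $\la\cC_0+M\cC_\perp\ra_j\ge\frac12\delta-Ce-o(1)$. This is positive for small $e$.
\end{proof}

\section{Low energy decomposition}\label{sec:low}

Now $\alpha$ is arbitrary. We fix $u\in\R^3$ and $\theta<1$ and assume
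\begin{equation}\label{H}
|u|\le\theta,\qquad E(P-k)\ge E(P)-\theta|k|\quad\text{for all }k.
\end{equation}
Constants depend only on $\kappa$, $\theta$ and upper bounds for $\alpha$ and $|P|$. The scale $\tau$ is always small in terms of these data. The small parameter of the analysis is $\epsilon(\tau)=\eta(\tau)^{1/2}+\tau$, where
\begin{equation}\label{eta}
\eta(\tau)=\inf_{r>0}\frac{\tau+\rho(r)}r,\qquad\rho(r)=\max_{|q|\le r}\big(E(P)+u\cdot q+\tfrac12q^2-E(P+q)\big).
\end{equation}
It is increasing in $\tau$, and it tends to zero with $\tau$ if $u=\nabla E(P)$.

Let $\F_\tau$ be the Fock space over $\{|k|>\tau\}$. On it define $v_\tau=P-P_f-\Phi(g\one_{|k|>\tau})$ and $K_\tau=K_\tau(P)=\frac12v_\tau^2+H_f$, so that $K_0=H$. Put
\begin{gather*}
\omega=|k|-u\cdot k,\qquad f=\frac{u\cdot g}\omega,\qquad z_\tau=\int_{|k|\le\tau}\omega f^2\,\d k=O(\tau),\\
w=v_\tau-u,\qquad T=1+\frac{K_\tau-E}\tau,\qquad\hat K_\tau=\frac{K_\tau-z_\tau-E}\tau .
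\end{gather*}
For $\tau'=0$ or $\tau'=\tau/2$, write $\F_{\tau'}=\F_\tau\otimes\F^\tau$, where $\F^\tau$ is the Fock space over the shell $\{\tau'<|k|\le\tau\}$. On $\F^\tau$, with all functions restricted to the shell, define
\[
X=1+\frac{H_f}\tau,\qquad Y=P_f+\Phi(g),\qquad Z=\int\omega\,(a^*-f)(a-f)\,\d k .
\]
The operators $Y$ and $Z$ are soft in the sense of Appendix \ref{app:tech}. Expanding $v_{\tau'}=u+w-Y$ gives, as forms on $D(H_f)$,
\begin{equation}\label{dec}
L:=\frac{K_{\tau'}-z_{\tau'}-E}\tau=L^0+\frac U\tau,\qquad L^0=\hat K_\tau+\frac Z\tau,\qquad U=-w\cdot Y+\tfrac12Y^2 .
\end{equation}
Unless we say otherwise, $\tau'=0$. Then $L=(H-E)/\tau$, and we set $S=1+L$.

Let $c_1=(1-\theta)/4$ and $\Pi=\one(\hat K_\tau<c_1/2)$. Let $\mu_1(\tau)\le\mu_2(\tau)\le\cdots$ be the min-max values of $\hat K_\tau$.

\begin{theorem}\label{thm:gap}
There is $\epsilon_*>0$ with the following property. If $\epsilon(\tau_0)\le\epsilon_*$ and $\tau=\tau_n:=2^{-n}\tau_0$, then for all large $n$
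\begin{equation}\label{gap}
\Pi\ne0,\qquad\|\hat K_\tau\Pi\|\le C\epsilon(\tau).
\end{equation}
If $\mu_2(\tau_0)\ge c_1/2$, then \eqref{gap} holds for all $n\ge0$, and $\Pi$ has rank one.
\end{theorem}

The proof takes three lemmata.

\begin{lemma}\label{lem:apriori}
For $\tau'\in\{0,\tau/2\}$ and unit vectors $n\in\R^3$,
\begin{gather}
K_\tau(P')\ge E(P')-C\tau^2\quad\text{for all }P',\label{low}\\
T\ge\tfrac12,\qquad\pm n\cdot w\le2\eta(\tau)T,\label{vel}\\
\|X\psi\|\le C\big(\tau^{-1}\|(K_{\tau'}-E)\psi\|+\|\psi\|\big).\label{X}
\end{gather}
\end{lemma}

\begin{proof}
Trial states $\psi\otimes\Omega$ give \eqref{low}, and hence $T\ge1/2$. For $|q|=r$ we have $K_\tau(P+q)=K_\tau+q\cdot(u+w)+q^2/2$. So \eqref{low} gives $-q\cdot w\le\tau T+\rho(r)$, which implies \eqref{vel}.

For \eqref{X}, let $G$, $P_f^\tau$ and $\Phi^\tau$ be the parts of $H_f$, $P_f$ and $\Phi(g)$ belonging to the shell. Then $|P_f^\tau|\le G$ and $(\Phi^\tau)^2\le C\tau(G+\tau)$. Let $|k|\le\tau$, and let $N$ be a large constant. By the inequality $(A-A')^2\ge(1-N\tau)A^2-A'^2/(N\tau)$, followed by \eqref{low} and \eqref{H},
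\[
K_{\tau'}(P-k)\ge(1-N\tau)K_\tau(P-k-P_f^\tau)+G-\frac{(\Phi^\tau)^2}{2N\tau}\ge E+cG-C\tau .
\]
For $\psi$ in the core $\mathcal D$ of Appendix \ref{app:tech}, the pull-through formula now gives
\begin{align*}
\Re\la G\psi,(K_{\tau'}-E)\psi\ra&=\Re\int|k|\big\la a(k)\psi,(K_{\tau'}(P-k)+|k|-E)a(k)\psi-g(k)\cdot v_{\tau'}\psi\big\ra\d k\\
&\ge c\|G\psi\|^2-C\tau\|G^{1/2}\psi\|^2-C\tau^{3/2}\|G^{1/2}\psi\|\,\|v_{\tau'}\psi\| ,
\end{align*}
where the integral runs over the shell. Since $v_{\tau'}^2\le2K_{\tau'}$, this proves \eqref{X}.
\end{proof}

By \eqref{low} there is a constant $C_0$ with $L,L^0\ge1-C_0$.

\begin{lemma}\label{lem:compare}
For $\tau'\in\{0,\tau/2\}$ we have $\|(L+C_0)^{-1}-(L^0+C_0)^{-1}\|\le C\epsilon(\tau)$.
\end{lemma}

\begin{proof}
Let $\psi=(L+C_0)^{-1}\psi_0$ and $\phi=(L^0+C_0)^{-1}\phi_0$, with unit vectors $\psi_0,\phi_0$. Both lie in $D(H_f)$, and we must bound $\la\phi,U\psi\ra/\tau$.

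By \eqref{X}, $\|Y\psi\|\le C\tau$. Hence $\|w\psi\|\le C$ and $|\la\psi,U\psi\ra|\le C\tau$. Then \eqref{dec} shows that $\|T^{1/2}\psi\|\le C$. For $\phi$ we have $\|T\phi\|+\|X\phi\|\le C$, by Lemma \ref{lem:Z}(a). So the term $Y^2/2$ contributes $O(\tau)$.

Split $\phi=\phi_1+\phi_2$ with $\phi_1=\one(T\le N)\phi$. The operators $w$ and $T$ commute with $Y$. By \eqref{vel} and $w^2\le CT$,
\begin{align*}
|\la w\phi_1,Y\psi\ra|&\le C\eta\|T^{1/2}Y\phi_1\|\|T^{1/2}\psi\|\le C\eta N^{1/2}\tau,\\
|\la w\phi_2,Y\psi\ra|&\le C\tau\|T^{1/2}\phi_2\|\le CN^{-1/2}\tau .
\end{align*}
Take $N=1/\eta$.
\end{proof}

For $\tau'=0$ we have $\inf\sigma(L)=0=\inf\sigma(Z)$. So if $\epsilon(\tau)$ is small,
\begin{equation}\label{mu1}
|\mu_1(\tau)|\le C\epsilon(\tau).
\end{equation}

\begin{lemma}\label{lem:disc}
If $\epsilon(\tau)$ is small, $\hat K_\tau$ has no essential spectrum below $c_1$.
\end{lemma}

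\begin{proof}
Let $\lambda\le E+z_\tau+c_1\tau$. We claim that $K_\tau(P-k)+|k|-\lambda\ge c\tau$ for $|k|>\tau$. For $|k|\ge N\tau$, with $N$ a large constant, this follows from \eqref{low} and \eqref{H}. For $\tau<|k|\le N\tau$, it follows from \eqref{vel} and \eqref{mu1}, which give
\[
K_\tau(P-k)+|k|\ge K_\tau-2N\eta\tau T+(1-\theta)|k|\ge E+z_\tau+(4c_1-C\epsilon)\tau .
\]
We finish with a compactness argument of the kind used in \cite{Ge}. Let $\psi_j$ be a Weyl sequence for $K_\tau$ at $\lambda$. By the pull-through formula,
\[
a(k)\psi_j=(K_\tau(P-k)+|k|-\lambda)^{-1}g(k)\cdot v_\tau\psi_j+o(1)\quad\text{in }L^2(\d k;\F_\tau).
\]
The operator $(K_\tau(P-k)+|k|-\lambda)^{-1}v_\tau$ is bounded and norm continuous in $k$. So the operator acting on $\psi_j$ can be approximated, in $L^2(\d k)$ with the operator norm, by finite sums of scalar functions times fixed operators. Hence there is a finite rank projection $\pi$ with $\limsup\la\dG(1-\pi)\ra_j<1/4$. The photon number is at most $H_f/\tau$, so its expectation is bounded. Thus half of the weight of $\psi_j$ stays in a fixed finite-dimensional subspace, and $\psi_j$ cannot tend weakly to zero.
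\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Use Lemma \ref{lem:compare} with $\tau'=\tau/2$, so that $L=\frac12\hat K_{\tau/2}$. By Lemma \ref{lem:Z}(b) and \eqref{mu1}, the operators $L^0$ and $\hat K_\tau$ have the same min-max values below $c_1$. Therefore $x_j(\tau)=\min(\mu_j(\tau),c_1)$ satisfies
\[
\big|x_j(\tau/2)-\min(2x_j(\tau),c_1)\big|\le C_1\epsilon(\tau),
\]
with $C_1$ independent of $j$. Let $\epsilon_*$ be so small that \eqref{mu1} and Lemma \ref{lem:disc} apply, that $\mu_1<c_1/4$, and that $C_1\epsilon_*\le c_1/8$.

If $x_j(\tau)\ge c_1/2$, then $x_j(\tau/2)\ge c_1/2$. If $2C_1\epsilon(\tau)<x_j(\tau)<c_1/2$, then $x_j(\tau/2)\ge\frac32x_j(\tau)$. So for each $j$, either $x_j(\tau_n)\le2C_1\epsilon(\tau_n)$ for all $n$, or $x_j(\tau_n)\ge c_1/2$ for all large $n$. By Lemma \ref{lem:disc}, only finitely many $j$ have $x_j(\tau_0)<c_1/2$. Together with \eqref{mu1}, this proves both assertions.
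\end{proof}

\begin{corollary}\label{cor:F}
Assume \eqref{gap}, and let $F\in C_0^\infty((-\infty,c_1/2))$ be real. Then the operator $\Delta_F=F(L)-\Pi\otimes F(Z/\tau)$ satisfies $\|\Delta_F\|\le C_F\epsilon(\tau)$ and $\|S\Delta_F\|\le C_F$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:compare} and the Helffer--Sj\"ostrand formula give $F(L)=F(L^0)+O(\epsilon)$. By \eqref{gap}, $F(L^0)=\Pi\otimes F(Z/\tau)+O(\epsilon)$. The second bound follows from \eqref{dec}, from $\|w\Pi\|\le C$, and from Lemma \ref{lem:Z}(a).
\end{proof}

\section{Mourre estimate near the ground state energy}\label{sec:mourre}

Let $B$ be given by \eqref{B} with $M=0$ and with the same small $\tau$ as above. By \eqref{X} and Lemma \ref{lem:C2}, the first two commutators of $S^{-1}$ with $B$ are bounded uniformly in $\tau$, and
\begin{equation}\label{Hprime}
|\la\phi,H'\psi\ra|\le C\tau\|S^{1/2}\phi\|\,\|S\psi\| .
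\end{equation}

\begin{theorem}\label{thm:mourre}
Assume \eqref{H} and \eqref{gap}, and let $I=(c_1/10,c_1/3)$. If $\epsilon(\tau)$ is small enough, then
\[
\one_I(L)H'\one_I(L)\ge\frac{c_1\tau}{32}\,\one_I(L).
\]
\end{theorem}

We first draw the consequences. From now on $\epsilon_*$ is small enough for Theorem \ref{thm:mourre}.

\begin{corollary}\label{cor:LAP}
In the setting of Theorem \ref{thm:gap}, let $n_0$ be such that \eqref{gap} holds for $n\ge n_0$. Then the LAP holds on $(E,E+c_1\tau_{n_0}/4]$. For $\tau=\tau_n$, $n\geq n_0$, and nonreal $z$ with $\Re z\in E+\tau[c_1/8,c_1/4]$,
\begin{equation}\label{scaled}
\|\la B\ra^{-s}(H-z)^{-1}\la B\ra^{-s}\|\le C/\tau .
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:abstract} to the direct sums, over $n\ge n_0$, of the operators $L$ and $B$ belonging to $\tau_n$. This gives \eqref{scaled} and H\"older continuity. The intervals cover $(E,E+c_1\tau_{n_0}/4]$, and Lemma \ref{lem:weight} converts the weights.
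\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
Take $u=\nabla E(P)$. Then $\rho(r)=o(r)$, so \eqref{H} holds by Lemma \ref{lem:E}, and $\epsilon(\tau)\to0$. Corollary \ref{cor:LAP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(a)]
Let $p'=(1+p_c)/2$, $|P|\le p'$, $u=P$ and $r=1-p'$. By \eqref{pert}, $|E(P')-P'^2/2|\le C\alpha^{1/2}$ for $|P'|\le1$. Hence $\rho(r)\le C\alpha^{1/2}$. For small $\alpha$, Lemma \ref{lem:E} gives \eqref{H} with a single $\theta\in(p',1)$ for all $|P|\le p'$. Moreover $\eta(\tau)\le(\tau+C\alpha^{1/2})/r$. So we can fix $\tau_0$, independent of $\alpha$ and $P$, with $\epsilon(\tau_0)\le\epsilon_*$ for all small $\alpha$.

For $\alpha=0$ we have $K_{\tau_0}\ge P^2/2+(1-|P|)H_f$, and hence $\mu_2(\tau_0)\ge4c_1$. By \eqref{pert}, $\mu_2(\tau_0)\ge c_1$ for small $\alpha$. Corollary \ref{cor:LAP}, with $n_0=0$, gives the LAP on $(E,E+c_1\tau_0/4]$. Theorem \ref{thm:away}(a) covers the remaining energies when $\alpha$ is small.
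\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mourre}]
Choose $F\in C_0^\infty((c_1/16,c_1/2))$ with $F=1$ on $I$. For a unit vector $\psi\in\Ran\one_I(L)$, put $\psi'=(\Pi\otimes F(Z/\tau))\psi$. By Corollary \ref{cor:F}, $\|\psi-\psi'\|\le C\epsilon$ and $\|S(\psi-\psi')\|\le C$. So \eqref{Hprime} and the symmetry of $H'$ give
\[
|\la\psi,H'\psi\ra-\la\psi',H'\psi'\ra|\le C\tau\epsilon^{1/2}.
\]
Write $\chi$ for $\chi(|k|/\tau)$. Inserting $v=u+w-Y$ in \eqref{comm}, we obtain
\[
H'=Z'-w\cdot Y'+\Re Y\cdot Y',\qquad Z'=\dG(\chi\omega)-\Phi(D(\omega f)).
\]
By \eqref{vel}, $\|\Pi w\Pi\|\le C\eta$. So the last two terms contribute $O(\eta\tau+\tau^2)$ in the state $\psi'$.

On $|k|\le\tau$ the function $f$ is homogeneous of degree $-3/2$. Hence $D(\omega f)=\chi\omega f+\frac12(k\cdot\nabla\chi)\omega f$, and
\[
Z'=\int\chi\omega(a^*-f)(a-f)\,\d k-\int\chi\omega f^2\,\d k-\tfrac12\Phi\big((k\cdot\nabla\chi)\omega f\big).
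\]
By Lemma \ref{lem:Z}(b), $a(k)\psi'=f(k)\psi'$ for $\tau/2<|k|\le\tau$. So the first term has the same expectation as $Z$. The last term has expectation $-\|\psi'\|^2\int(k\cdot\nabla\chi)\omega f^2\d k$. It cancels the second, by an integration by parts, since $\omega f^2$ is homogeneous of degree $-2$. Thus $\la\psi',Z'\psi'\ra=\la\psi',Z\psi'\ra\ge c_1\tau\|\psi'\|^2/16$, and the theorem follows.
\end{proof}

\section{The resolvent at the threshold}\label{sec:sharp}

Assume \eqref{reg}. Then \eqref{H} holds, and $\epsilon(\tau)$ is bounded by a positive power of $\tau$. After decreasing $\tau_0$, we may assume \eqref{gap} for all $n\ge0$. We take $\delta=c_1\tau_0/4$. A subscript $n$ refers to the scale $\tau_n$.

Fix $F\in C_0^\infty((-1,c_1/2);[0,1])$ with $F=1$ on $[0,c_1/3]$. Let $\Gamma$ be the projection onto the states without photons in $|k|\le\tau$, and set
\[
m(\sigma)=\|W^s(H-E+\sigma)^{-1}W^s\| .
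\]

\begin{lemma}\label{lem:m}
The left side of \eqref{sharp} is $\asymp m(\sigma)$.
\end{lemma}

\begin{proof}
For $x\ge0$ and $R=(x-\sigma-\i\sigma)^{-1}$ we have $\Re R+2\Im R\ge\frac12(x+\sigma)^{-1}$. So the point $z=E+\sigma+\i\sigma$ gives the lower bound.

For the upper bound, let $\Re z\in E+\tau[c_1/8,c_1/4]$ with $\tau=\tau_n\ge\sigma$, and let $\phi=W^s\phi_0$ with $\|\phi_0\|\le1$. Then $\|S^{-1/2}\phi\|^2\le\tau m(\tau)$. Since $|(1-F(L)^2)(H-z)^{-1}|\le C\tau^{-1}S^{-1}$, this part of the resolvent contributes at most $Cm(\tau)$.

By \eqref{Hprime} and the Helffer--Sj\"ostrand formula, $\|[B,F(L)]S^{1/2}\|\le C$. In particular $F(L)$ is uniformly bounded on $D(\la B\ra^s)$. Using $B\Gamma=0$ and Lemma \ref{lem:weight}, we get
\[
\|\la B\ra^sF(L)\phi\|\le C\|S^{-1/2}\Gamma\phi\|+C\|\la B\ra^s(1-\Gamma)\phi\|\le C\|S^{-1/2}\phi\|+C\tau^s .
\]
By \eqref{scaled}, the part $F(L)(H-z)^{-1}F(L)$ contributes at most $C(m(\tau)+\tau^{2s-1})$. This is at most $Cm(\sigma)$, because $m$ is positive and decreasing.
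\end{proof}

\begin{lemma}\label{lem:rec}
For $\|\phi\|\le1$, the numbers $a_n=\|F(L_n)\phi\|$ satisfy, for $n\ge l\ge0$,
\begin{equation}\label{rec}
|a_{n+1}-2^{-\gamma/2}a_n|\le C\epsilon_n^{1/4}\Big(\sum_{j=l}^n2^{-\frac34(n-j)}a_j+2^{-\frac34(n-l)}\Big)+C\|(1-\Gamma_n)\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $F(L_{n+1})=F(2L_n)$. Apply Corollary \ref{cor:F} at scale $\tau=\tau_n$ to $F$ and to $F(2\,\cdot)$. By interpolation, $\|\Delta_FS^{3/4}\|\le C\epsilon_n^{1/4}$, and likewise for $F(2\,\cdot)$. Write $\Gamma_n\phi=\phi'\otimes\Omega$. Up to errors $C\epsilon_n^{1/4}\|S_n^{-3/4}\phi\|+C\|(1-\Gamma_n)\phi\|$, the numbers $a_n$ and $a_{n+1}$ then equal
\[
\|\Pi\phi'\|\,\|F(Z/\tau)\Omega\|\qquad\text{and}\qquad\|\Pi\phi'\|\,\|F(2Z/\tau)\Omega\| .
\]
By Lemma \ref{lem:Z}(c), the second of these is $2^{-\gamma/2}$ times the first. A dyadic decomposition of the spectrum bounds $\|S_n^{-3/4}\phi\|$ by a constant times the bracket in \eqref{rec}.
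\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
\emph{Upper bound.} If $\gamma\le1$, put $\beta=\gamma/2$. If $\gamma>1$, choose $1/2<\beta<\min(\gamma/2,s,3/4)$. Let $\phi=W^s\phi_0$ with $\|\phi_0\|\le1$, so that $\|(1-\Gamma_n)\phi\|\le C2^{-sn}$ by Lemma \ref{lem:weight}. By \eqref{rec} with $l=0$, the numbers $A_n=\max(1,\max_{j\le n}2^{\beta j}a_j)$ satisfy
\[
A_{n+1}\le(1+C\epsilon_n^{1/4})A_n+C2^{-(s-\beta)n}.
\]
Since $\sum\epsilon_n^{1/4}<\infty$, we get $a_n\le C2^{-\beta n}$, uniformly in $\phi_0$. Hence
\[
\la\phi,(H-E+\tau_n)^{-1}\phi\ra\le C+C\sum_{j\le n}\tau_j^{-1}a_j^2\le C\sum_{j\le n}2^{(1-2\beta)j}.
\]
This is the required bound on $m$ in all three cases.

\emph{Lower bound.} We may assume $\gamma\le1$. For large $l$, choose a unit vector $\phi'\in\F_{\tau_l}$ with $\|\Pi_l\phi'\|\ge1/2$. By density we can take it to have finitely many photons, with wave functions in $C_0^\infty(\{|k|>\tau_l\})$. Then $\phi=\phi'\otimes\Omega$ lies in $\Ran W^s$, and $\Gamma_n\phi=\phi$ for $n\ge l$. By Corollary \ref{cor:F} and Lemma \ref{lem:Z}(c), $a_l\ge c$, with $c$ independent of $l$.

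Put $b_n=2^{\gamma(n-l)/2}a_n$. The preceding argument bounds $b_n$ for $n\ge l$, uniformly in $l$. Then \eqref{rec} gives $|b_{n+1}-b_n|\le C\epsilon_n^{1/4}$. If $l$ is large, it follows that $b_n\ge c/2$ for all $n\geq l$. So the spectral measure $\nu$ of $H-E$ in $\phi$ obeys $\nu([0,x])\ge c'x^\gamma$ for small $x$. Inserting this into
\[
\la\phi,(H-E+\sigma)^{-1}\phi\ra=\int_0^\infty\frac{\nu([0,x])}{(x+\sigma)^2}\,\d x
\]
gives the lower bound.
\end{proof}

Since $E(P)-P^2/2$ is concave, Alexandrov's theorem gives the expansion in \eqref{reg}, with $a=1$, for almost every $P$. The next lemma completes the proof of Theorem \ref{thm:sharp}. Its proof is an iteration of Campanato's type.

\begin{lemma}
Let $p_c<1$. For small $\alpha$, \eqref{reg} holds with $a=1/2$ for all $|P|\le p_c$.
\end{lemma}

\begin{proof}
We use the setting of the proof of Theorem \ref{thm:weak}(a). There $E_\tau(P):=\inf\sigma(K_\tau(P))$ is a simple eigenvalue with a gap of at least $c_1\tau/4$, for every $\tau=\tau_n$. This fact does not involve $u$. Suppose that $\tau=\tau_n$ is small, $r=\tau^{2/3}$, $|u|\le\theta$, and
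\begin{equation}\label{flat}
|E(P+q)-E(P)-u\cdot q|+q^2\le\tau\qquad\text{for }|q|\le r.
\end{equation}
For $|P'-P|\le r/2$, the functions \eqref{eta} belonging to $(P',u)$ obey $\rho(r/2)\le3\tau$ and $\eta(\tau)\le8\tau/r=8r^{1/2}$. So \eqref{mu1} gives
\[
E(P')=E_\tau(P')-z_\tau+O(r^{1/4}\tau),
\]
where $z_\tau$ does not depend on $P'$. By \eqref{vel}, $\pm q\cdot w\le16\tau(|q|/r)T$. Second order perturbation theory for the simple eigenvalue therefore gives, for $|q|\le cr$,
\[
E_\tau(P+q)=E_\tau(P)+u'\cdot q+O(\tau q^2/r^2),\qquad|u'-u|\le Cr^{1/2}.
\]
Let $\zeta$ be a small negative power of $4$. For $|q|\le\zeta r$ we conclude that
\[
|E(P+q)-E(P)-u'\cdot q|+q^2\le C(\zeta^2+r^{1/4})\tau\le\zeta^{3/2}\tau ,
\]
provided that first $\zeta$ and then $r$ are small enough. This is \eqref{flat} for $(\zeta^{3/2}\tau,\zeta r,u')$.

Fix a small starting scale. For small $\alpha$, \eqref{flat} holds at that scale with $u=P$. We can iterate indefinitely, since the changes of $u$ form a geometric series with sum less than $\theta-p_c$. The limit of these vectors satisfies \eqref{reg} with $a=1/2$.
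\end{proof}

\section{Energies below the Cherenkov threshold}\label{sec:inter}

In view of Proposition \ref{prop:crit}, Theorem \ref{thm:all}(b) follows from the next result.

\begin{theorem}\label{thm:dim}
For all $\alpha>0$ and $P$, the set $\T_0\cap(-\infty,\Sigma)$ has Hausdorff dimension zero.
\end{theorem}

Fix $\lambda_1<\Sigma$. For $\lambda\in\T_0$ with $\lambda\le\lambda_1$, choose a Weyl sequence with $\limsup\la\cC_0\ra_j\le0$. Constants will not depend on $\lambda$ or on the sequence. Take $R>\Lambda$ so large that these vectors contain no photons with $|k|\ge R$.

In this section we identify one-photon states with transverse fields in $L^2(\R^3;\mathbb C^3)$. Let $\pi_n$ be the projection of $\mathbb C^3$ onto $n^\perp$, and let $g_0=\alpha^{1/2}\kappa(2|k|)^{-1/2}$. With $G=(H+1)^{-1/2}$, define the bounded operators
\[
A(z,n)=G\big(H-\lambda+z(1-n\cdot v)+\tfrac12z^2\big)G,\qquad z\in\mathbb C,\ n\in S^2 .
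\]
We write $A(k)$ for $A(|k|,\hat k)$. The hypothesis $\lambda_1<\Sigma$ enters only through the inequality
\begin{equation}\label{pos}
A(r,n)+\partial_rA(r,n)=G\big(H(P-(r+1)n)+r+\tfrac12-\lambda\big)G\ge c,\qquad0\le r\le R .
\end{equation}
For $z=r+\i\mu$ we have $\Re A(z)=A(r)-\mu^2G^2/2$ and $\Im A(z)=\mu\,\partial_rA(r)$. So for small $\mu\ne0$,
\begin{equation}\label{inv}
\Re A(z,n)+\mu^{-1}\Im A(z,n)\ge c,\qquad\|A(z,n)^{-1}\|\le C/|\mu| .
\end{equation}
Put $\xi_j(k)=G^{-1}a(k)\psi_j$ and $\phi_j=Gv\psi_j$, both with values in $\F\otimes\mathbb C^3$. By \eqref{pull} and \eqref{ak},
\begin{equation}\label{eq}
A(k)\xi_j(k)=g_0(k)\pi_{\hat k}\phi_j+e_j(k),\qquad\||k|^{1/2}\xi_j\|\le C,\qquad\||k|^{1/2}e_j\|\to0 .
\end{equation}
Norms of functions of $k$ are $L^2$ norms.

Let $\Lim$ be the limit along a free ultrafilter on $\mathbb N$. Let $\hat\F$ be the ultrapower of $\F\otimes\mathbb C^3$: the Hilbert space of bounded sequences $[\Theta_j]$, with norm $\Lim\|\Theta_j\|$, modulo null sequences. Bounded operators act on $\hat\F$ termwise. Put
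\[
\phi=[\phi_j],\qquad\Xi(z,n)=A(z,n)^{-1}\pi_n\phi,\qquad\mathcal O=\{k\neq0:\kappa(k)\neq0\}.
\]

\begin{lemma}\label{lem:Xi}
For each $n$, the function $\Xi(\cdot,n)$ extends analytically across $\{r>0:rn\in\mathcal O\}$. The resulting function $\Xi(k)$ is locally Lipschitz on $\mathcal O$. There is a constant $r_0\in(0,\Lambda/2]$ such that $r\Xi(r,n)$ is bounded by $C$ and is $C$-Lipschitz in $(\log r,n)$ for $r\le r_0$. Moreover $r\partial_r(r\Xi(r,n))\to0$ as $r\to0$, for each $n$.
\end{lemma}

\begin{proof}
By \eqref{inv}, $\|A(r+\i\mu)^{-1}A(r)\|\le C$. So \eqref{eq} gives
\begin{equation}\label{L2}
\int|k|g_0(k)^2\|\Xi(|k|+\i\mu,\hat k)\|^2\,\d k\le C,
\end{equation}
uniformly in $\mu\neq0$. Here $\Lim$ commutes with the integral, because $A(r+\i\mu,n)^{-1}\pi_n$ is norm continuous in $(r,n)$.

Let $\Theta\in\hat\F$ and $\Theta_z=A(z,n)^{-1}\Theta$. The function $\la\Theta,\Theta_z\ra$ is analytic in $z$ and $O(1/|\mu|)$. Its integral against a test function $h(r)\ge0$ therefore stays bounded as $\mu\to0$. By \eqref{inv}, $\int h\|\Theta_{r+\i\mu}\|^2\d r=O(1/|\mu|)$, uniformly in $n$. The resolvent identity gives
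\[
|\la\Theta,\Xi(z,n)-\Xi(\bar z,n)\ra|\le C|\mu|\,\|\Theta_{\bar z}\|\,\|\Xi(\bar z,n)\| .
\]
By \eqref{L2}, this is $O(|\mu|^{1/2})$ in $L^1_{\mathrm{loc}}(\mathcal O)$. So the two distributional boundary values of $\la\Theta,\Xi\ra$ agree on $\mathcal O$. They depend continuously on $n$, because
\[
\|\Xi(z,n)-\Xi(z,n')\|\le C|n-n'|\big(|z|\mu^{-2}+|\mu|^{-1}\big).
\]
Hence they agree for each $n$, and $\la\Theta,\Xi(\cdot,n)\ra$ extends analytically.

Suppose that a function is analytic near a disc $|z-r|\le d$ with real center, and is bounded there by $K(d/|\Im z|)^2$. Then it is bounded by $CK$ for $|z-r|\le d/2$; multiply by $((z-r)^2-d^2)^2$ and use the maximum principle. Applied to $\la\Theta,\Xi\ra$ and to its differences in $n$, this gives the extension as an $\hat\F$-valued function and its Lipschitz continuity. With $d=r/2$ it gives the stated bounds on $z\Xi$, on the whole discs $|z-r|\le r/4$.

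Finally, let $A_1=A(0)+\partial_rA(0,n)\ge c$ and $\mathcal L=A_1^{-1/2}A(0)A_1^{-1/2}$. Then $A(z,n)=(1-z)A(0)+zA_1+O(z^2)$. Along any nonreal ray, as $z\to0$,
\[
zA(z,n)^{-1}=A_1^{-1/2}z\big((1-z)\mathcal L+z\big)^{-1}A_1^{-1/2}+O(z)\ \longrightarrow\ A_1^{-1/2}\one_{\{0\}}(\mathcal L)A_1^{-1/2}
\]
strongly, by the spectral theorem in $\hat\F$. By Vitali's theorem, the functions $z\mapsto rz\,\Xi(rz,n)$ converge to a constant on $|z-1|<1/4$ as $r\to0$. Their derivatives at $z=1$ therefore tend to zero.
\end{proof}

The next lemma says that the $\psi_j$ contain no photons besides the cloud $g_0\Xi$. It is here that the failure of the Mourre estimate is used.

\begin{lemma}\label{lem:cloud}
Let $\epsilon>0$ and let $\mathcal K\subset\mathcal O$ be compact. There are $\vartheta\in C_0^\infty(\mathcal O;[0,1])$, equal to $1$ on $\mathcal K$, and finite sums $\zeta_j(k)=\sum_ih_i(k)\Theta_{i,j}$, with $h_i\in C_0^\infty(\{0<|k|<R\})$ and $\Theta_{i,j}$ bounded in $j$, such that $\zeta=[\zeta_j]$ satisfies
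\[
\|\zeta-\vartheta g_0\Xi\|\le\epsilon,\qquad\Lim\||k|^{1/2}(\xi_j-\zeta_j)\|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Put $s_j=g_0\pi_{\hat k}\phi_j$ and $A'=[D_0,A]=|k|\partial_rA$. Normal ordering, with $k\cdot g=0$ and $\la D_0g,g\ra=0$, gives
\[
\la\cC_0\ra_j=\la\xi_j,A'\xi_j\ra-2\Re\la D_0s_j,\xi_j\ra .
\]
Let $\zeta_j$ be any finite sum as in the statement, and put $b_j=s_j-A\zeta_j$ and $d_j=\xi_j-\zeta_j$. Then $Ad_j=b_j+e_j$ and $D_0s_j=D_0b_j+A'\zeta_j+AD_0\zeta_j$. Since $D_0$ is antisymmetric, we find
\[
\la\cC_0\ra_j=\la d_j,A'd_j\ra-2\Re\la D_0b_j,d_j\ra-2\Re\la D_0\zeta_j,e_j\ra .
\]
By \eqref{pos}, $A'\ge c|k|-|k|A$. Using \eqref{eq} and $\Lim\la\cC_0\ra_j\le0$, we obtain
\begin{equation}\label{vir}
\Lim\||k|^{1/2}d_j\|\le C\||k|^{-1/2}b\|+C\||k|^{-1/2}D_0b\|,\qquad b=g_0\pi_{\hat k}\phi-A\zeta .
\end{equation}
Take $\vartheta=\beta(\kappa/\delta)\beta(|k|/\delta)$, where $\beta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\zeta=\vartheta g_0\Xi$ we would have $b=(1-\vartheta)g_0\pi_{\hat k}\phi$. The right side of \eqref{vir} would then tend to zero with $\delta$, by dominated convergence. By Lemma \ref{lem:Xi}, $\vartheta g_0\Xi$ is Lipschitz with compact support in $\mathcal O$. So it can be approximated in $H^1(\R^3;\hat\F)$ by finite sums supported in a fixed compact subset of $\{0<|k|<R\}$.
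\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $\delta,\beta>0$. Let $\sigma<r_0$ be small and $\ell=\log(r_0/\sigma)$. We show that $\psi_j$ has most of its weight in a small subspace of hard photon states, and that $K_\sigma$ is close to $\lambda$ there. We use Lemma \ref{lem:cloud} and $a(k)\psi_j=G\xi_j(k)$, $\|G\|\le1$, in three ranges of $|k|$.

\emph{Photons with $|k|>r_0$.} Fix finite rank projections $q_N\uparrow1$ on $L^2(\{|k|>r_0\};\mathbb C^3)$. By Lemma \ref{lem:cloud}, $\Lim\la\dG(1-q_N)\ra_j\to0$ as $N\to\infty$. The expected number of these photons is bounded. Let $\Pi_N'$ project onto the states with at most $N$ of them, all in $\Ran q_N$. Then $\Lim\la1-\Pi'_N\ra_j<1/100$ for large $N$.

\emph{Photons with $\sigma<|k|<r_0$.} In the variables $t=\log(r_0/|k|)$ and $n=\hat k$, multiplication by $|k|^{3/2}$ identifies the one-photon space with $L^2((0,\ell)\times S^2;\mathbb C^3)$. It turns $g_0\Xi$ into $(\alpha/2)^{1/2}r\Xi$. Let $h=1-\Delta_{S^2}-\delta^{-2}\partial_t^2$, with Neumann conditions. By Lemma \ref{lem:Xi}, $\la g_0\Xi,hg_0\Xi\ra\le C_2\ell$ for all large $\ell$, with $C_2$ independent of $\delta$ and $\lambda$. Put $K=200C_2\ell$ and $\Pi''=\one(\dG(h)<K)$. Since $1-\Pi''\le K^{-1}\dG(\min(h,K))$, Lemma \ref{lem:cloud} gives $\Lim\la1-\Pi''\ra_j<1/100$. As $h\ge1$,
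\begin{equation}\label{rank}
\log\operatorname{rank}\Pi''\le\beta K+\log\operatorname{Tr}e^{-\beta\dG(h)}\le\beta K+\frac{\operatorname{Tr}e^{-\beta h}}{1-e^{-\beta}}\le200C_2\beta\ell+C_\beta(1+\delta\ell).
\end{equation}

\emph{Photons with $|k|\le\sigma$.} Let $H_f^\sigma$ be their energy. Lemmata \ref{lem:Xi} and \ref{lem:cloud} give $\Lim\la H_f^\sigma\ra_j\le C\sigma$. So there is a constant $C_3$ such that $\chi_0=\one(H_f^\sigma\le C_3\sigma)$ obeys $\Lim\|(1-\chi_0)\psi_j\|<1/8$. With $Y$ as in Section \ref{sec:low} for $\tau=\sigma$, we have $H-K_\sigma=H_f^\sigma-v_\sigma\cdot Y+Y^2/2$. Hence $\|(H-K_\sigma)\Theta\|\le C\sigma\|(K_\sigma+1)^{1/2}\Theta\|$ for $\Theta\in\Ran\chi_0$. Let $\chi_\lambda=\one(|K_\sigma-\lambda|\le C_4\sigma)$, and take $\Theta=(K_\sigma-\lambda)^{-1}(1-\chi_\lambda)\chi_0\psi_j$. For $C_4\sigma\le1$ we get
\[
\|(1-\chi_\lambda)\chi_0\psi_j\|^2=\la(K_\sigma-\lambda)\Theta,\psi_j\ra\le C/C_4+o(1).
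\]
Thus $\Lim\|(1-\chi_\lambda)\psi_j\|<1/4$ if the constant $C_4$ is large.

\emph{Counting.} Let $\T^{(N)}$ be the set of $\lambda$ for which these estimates hold with $\Pi_N'$ and for all $\ell\ge N$. The union of these sets is $\T_0\cap(-\infty,\lambda_1]$. Regard $\Pi_N'\otimes\Pi''$ and $\chi_\lambda$ as projections on the Fock space over $L^2(\{|k|>\sigma\};\mathbb C^3)$, extending $\chi_\lambda$ by zero. For $\lambda\in\T^{(N)}$ and suitable $j$ we have $\|(\Pi_N'\otimes\Pi'')\chi_\lambda\psi_j\|\ge1/2$. Therefore
\[
\operatorname{Tr}\big((\Pi_N'\otimes\Pi'')\chi_\lambda\big)\ge\tfrac14 .
\]
The projections $\chi_\lambda$ are mutually orthogonal for $3C_4\sigma$-separated values of $\lambda$. So $\T^{(N)}$ contains at most $4\operatorname{rank}\Pi_N'\operatorname{rank}\Pi''$ such values. By \eqref{rank}, its upper box dimension is at most $200C_2\beta+C_\beta\delta$. The same number bounds the Hausdorff dimension of the countable union. Let $\delta\to0$, then $\beta\to0$, and then $\lambda_1\uparrow\Sigma$.
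\end{proof}

\appendix

\section{Technical estimates}\label{app:tech}

We use the standard bounds $\|a(h)\psi\|\le\||k|^{-1/2}h\|\|H_f^{1/2}\psi\|$ and $\|a^*(h)\psi\|^2=\|a(h)\psi\|^2+\|h\|^2\|\psi\|^2$. They show that the form domain of $H(P)$ is $D(H_f^{1/2})\cap D(|P_f|)$ and contains $D(H_f)$. For $\alpha\le1$ they give, uniformly in $P$,
\begin{equation}\label{pert}
\pm(H-H_0)\le C\alpha^{1/2}(H_0+1),\qquad\|(H-H_0)\psi\|\le C\alpha^{1/2}\|(H_0+1)\psi\| .
\end{equation}
The space $\mathcal D$ of vectors with finitely many photons and boundedly supported wave functions is a core for $H$. On $\mathcal D$ we have $a(k)v=(v-k)a(k)-g(k)$, and hence the pull-through formula
\begin{equation}\label{pull}
a(k)H=\big(H(P-k)+|k|\big)a(k)-g(k)\cdot v .
\end{equation}
By density it holds weakly, for almost every $k$, on vectors of bounded energy. For $R>\Lambda$ the number of photons with $|k|>R$ commutes with $H$, and $H\ge R$ where this number is nonzero. So unit vectors $\psi\in\Ran\one(H\le\lambda_1)$ contain only photons of bounded momentum, and
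\begin{equation}\label{ak}
\int|k|\,\|a(k)\psi\|_1^2\,\d k\le C\la H_f\psi,(H_0+1)\psi\ra\le C .
\end{equation}
All of this applies to $K_\tau$ as well.

Call an operator $Y=\dG(m)+\Phi(h)+c$ \emph{soft} at scale $\tau$ if $m$ is real, $m$ and $h$ vanish for $|k|>\tau$, and $|m|\le C|k|$, $|h|\le C|k|^{-1/2}$, $|c|\le C\tau$. With $X=1+\tau^{-1}\dG(|k|\one_{|k|\le\tau})$, the standard bounds give
\[
\|Y\psi\|\le C\tau\|X\psi\|,\qquad\Phi(h)^2\le C\tau^2X .
\]
If $Y$ and $Y'$ are soft, so are $\i\tau^{-1}[Y,Y']$ and the components of $\i\tau^{-1}[v,Y]$. The same holds on the Fock space over a shell.

\begin{lemma}\label{lem:E}
Let $\rho$ be as in \eqref{eta}. Suppose that $|u|+\rho(r)/r\le\theta_0<1$ for some $r>0$. Then \eqref{H} holds with some $\theta\in[\theta_0,1)$ depending only on $\theta_0$, $r$ and an upper bound for $E(P)$.
\end{lemma}

\begin{proof}
We first recall why $E$ is $1$-Lipschitz. Given $q\ne0$, take real functions $h_j\in L^2$ supported where $|k|\le1/j$ and $|\hat k-\hat q|\le1/j$, with $\int|k|h_j^2\,\d k=|q|$. Conjugate $H(P)$ by the Weyl operator that shifts $a(k)$ by $h_j(k)$. The resulting forms converge on $\mathcal D$ to $H(P-q)+|q|$. Hence $E(P)\le E(P-q)+|q|$.

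The function $E(P)-P^2/2$ is an infimum of affine functions. So the expression maximized in \eqref{eta} is convex in $q$, and it vanishes at $q=0$. This gives $E(P-k)\ge E(P)-\theta_0|k|$ for $|k|\le r$. For $|k|\ge r$, the Lipschitz bound then gives $E(P-k)\ge E(P)-|k|+(1-\theta_0)r$. For $|k|\ge2E(P)$, use instead $E(P-k)\ge0\ge E(P)-|k|/2$.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $X,Y,Z$ be as in Section \ref{sec:low}.
\begin{itemize}
\item[(a)] $Z\ge0$, $\|X\psi\|\le C\|(1+Z/\tau)\psi\|$, and $\|Y^2\psi\|\le C\tau^2\|(1+Z/\tau)^2\psi\|$.
\item[(b)] If $\tau'=\tau/2$, then $0$ is a simple eigenvalue of $Z$, and the rest of the spectrum lies in $[2c_1\tau,\infty)$. If $\tau'=0$ and $\psi\in\Ran\one(Z<2c_1\tau)$, then $a(k)\psi=f(k)\psi$ for almost all $\tau/2<|k|\le\tau$.
\item[(c)] If $\tau'=0$, the spectral measure $\nu$ of $Z/\tau$ in $\Omega$ does not depend on $\tau$. It satisfies $\nu([0,x])=c\,x^\gamma$ for $0<x<1-\theta$, with $c>0$ and $\gamma$ as in \eqref{gamma}. In particular $\inf\sigma(Z)=0$.
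\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $Z=\dG(\omega)-\Phi(\omega f)+O(\tau)$, with $\omega\ge(1-\theta)|k|$ and $\Phi(\omega f)^2\le C\tau^2X$. This gives the bound on $X$. The bound on $Y^2$ follows because $\i\tau^{-1}[Z,Y]$ is soft.

(b) On $\{\tau/2<|k|\le\tau\}$ the function $f$ is square integrable and $\omega\ge2c_1\tau$. A Weyl operator turns $Z$ into $\dG(\omega)$. For $\tau'=0$, the operator $Z$ is the sum of this one and a commuting nonnegative operator.

(c) The same transformation, followed by removal of the infrared cutoff, gives
\[
\la\Omega,e^{-tZ/\tau}\Omega\ra=\exp\Big(-\int(1-e^{-tx})\,\d m(x)\Big),
\]
where $m$ is the image of $f^2\one_{|k|\le\tau}\d k$ under $\omega/\tau$. By homogeneity, $m$ is independent of $\tau$ and equals $\gamma\,\d x/x$ on $(0,1-\theta)$. Differentiating in $t$ gives $x\nu=\nu*(xm)$. On $(0,1-\theta)$ this reads $x\,\d\nu(x)=\gamma\nu([0,x])\,\d x$, so $\nu([0,x])=cx^\gamma$. We have $c>0$ because the Laplace transform decays at most like a power of $t$.
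\end{proof}

\section{The conjugate operator method}\label{app:conj}

We use the following form of Mourre's theorem \cite{Mo}; see \cite[Chapter 7]{ABG} and, for the H\"older exponent, \cite{Sa}.

\begin{theorem}\label{thm:abstract}
Let $L\ge0$ and $B$ be self-adjoint. Assume that $L\in C^2(B)$, that is, the first two commutators of $(L+1)^{-1}$ with $B$ are bounded. Assume also that $\one_I(L)[L,\i B]\one_I(L)\ge c\one_I(L)$ for an open interval $I$ and some $c>0$. Let $J\subset I$ be a compact interval and $1/2<s\le1$. Then $\la B\ra^{-s}(L-z)^{-1}\la B\ra^{-s}$ is bounded on $J_\pm$, and has boundary values on $J$ that are H\"older continuous of order $s-1/2$.
\end{theorem}

In the next two lemmata, $B$ is given by \eqref{B}, $X$ is as in Appendix \ref{app:tech}, and $S=1+(H-E)/\tau$. The operator $XS^{-1}$ is bounded, since $D(H)\subset D(H_f)$.

\begin{lemma}\label{lem:C2}
We have $H\in C^2(B)$, the commutator is the form \eqref{comm}, and
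\[
|\la\phi,H'\psi\ra|\le C\tau\|\phi\|_1\|X\psi\| .
\]
If $M=0$, $\tau\le1$ and $\|XS^{-1}\|$ is bounded uniformly in $\tau$, then so are $C$ and the first two commutators of $S^{-1}$ with $B$.
\end{lemma}

\begin{proof}
The operator $H_t=e^{-\i tB}He^{\i tB}$ arises from $H$ by moving $k$ along the flow of $V$ and replacing $g$ by $e^{tD}g$. For $M\neq0$, note that this flow preserves the azimuthal angle and acts smoothly on the polar angle. So for $|t|\le1$,
\[
H_t=\tfrac12(v-Y_t)^2+H_f+Y_t^0,
\]
where $Y_t$ and $Y_t^0$ vanish at $t=0$ and are soft, together with their first two $t$-derivatives. The first derivative $H_t'$ equals \eqref{comm} at $t=0$. Commuting $v$ through the soft operators gives the stated bound on $H'$, and also
\begin{align*}
|\la\phi,(H_t-H)\psi\ra|&\le C\tau\big(|t|\,\|\phi\|_1+t^2\|X\phi\|\big)\|X\psi\|,\\
|\la\phi,(H_t'-H')\psi\ra|&\le C\tau|t|\,(\|\phi\|_1+\|X\phi\|)(\|\psi\|_1+\|X\psi\|).
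\end{align*}
Let $R_t=e^{-\i tB}S^{-1}e^{\i tB}$. The flow changes $|k|$ by a bounded factor. So $\Ran R_t\subset D(H_f)$, which lies in all the form domains, and $\|XR_t\|\le C$. Thus $R_t-R_0=-\tau^{-1}R_0(H_t-H)R_t$ in the sense of forms.

Put $\phi=(R_t-R_0)\psi$. Then $\tau\la\phi,S\phi\ra=-\la\phi,(H_t-H)R_t\psi\ra$, and the first bound above gives $\|S^{1/2}(R_t-R_0)\|\le C|t|$. Hence $R_t$ is differentiable, with derivative $-\tau^{-1}R_tH_t'R_t$. Finally,
\[
R_tH_t'R_t-R_0H'R_0=R_t(H_t'-H')R_t+(R_t-R_0)H'R_t+R_0H'(R_t-R_0),
\]
and each term is $O(\tau|t|)$. So the derivative is Lipschitz, and the second commutator is bounded.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\Gamma$ project onto the states without photons in $|k|\le\tau$. Then $B\Gamma=0$, and $\|\la B\ra^s(1-\Gamma)W^s\|\le C\tau^s$ for $0\le s\le1$, with $C$ depending only on $M$. In particular $\la B\ra^sW^s$ is bounded.
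\end{lemma}

\begin{proof}
By Hardy's inequality, both $b=\i D$ and $b=\one_{|k|\le\tau}$ satisfy $b^2\le b_1^2$ with $b_1=C\tau\la y\ra$. This implies $\pm b\le b_1$, hence $b\otimes b\le b_1\otimes b_1$, and so $\dG(b)^2\le\dG(b_1)^2$. Since $1-\Gamma\le\dG(\one_{|k|\le\tau})^2$ and $\Gamma$ commutes with $B$, we get $(1-\Gamma)\la B\ra^2\le C\tau^2W^{-2}$. Now use the operator monotonicity of $x\mapsto x^s$.
\end{proof}

\section{List of notations}\label{app:not}

\begin{center}
\begin{tabular}{ll}
$H,\ E,\ v,\ g,\ W,\ \Sigma,\ \gamma$&Section 1\\
$B,\ D,\ H',\ \cC_0,\ \cC_\perp,\ Q,\ \T_M,\ H_0,\ p$&Section \ref{sec:away}\\
$u,\ \theta,\ \rho,\ \eta,\ \epsilon$&\eqref{H}, \eqref{eta}\\
$K_\tau,\ \hat K_\tau,\ T,\ w,\ \Pi,\ \mu_j$&photons above the scale $\tau$, Section \ref{sec:low}\\
$X,\ Y,\ Z,\ \omega,\ f,\ z_\tau$&photons below the scale $\tau$, Section \ref{sec:low}\\
$L,\ L^0,\ S,\ c_1,\ \tau_n$&\eqref{dec} and Theorem \ref{thm:gap}\\
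$A(z,n),\ \xi_j,\ \Xi,\ \hat\F$&Section \ref{sec:inter}
\end{tabular}
\end{center}

\begin{thebibliography}{AFGG}

\bibitem[ABG]{ABG} W. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[AFGG]{AFGG} L. Amour, J. Faupin, B. Gr\'ebert, J.-C. Guillot, \emph{On the infrared problem for the dressed non-relativistic electron in a magnetic field}, Contemp. Math. 500 (2009).

\bibitem[BFSS]{BFSS} V. Bach, J. Fr\"ohlich, I. M. Sigal, A. Soffer, \emph{Positive commutators and the spectrum of Pauli--Fierz Hamiltonian of atoms and molecules}, Comm. Math. Phys. 207 (1999).

\bibitem[BN]{BN} F. Bloch, A. Nordsieck, \emph{Note on the radiation field of the electron}, Phys. Rev. 52 (1937).

\bibitem[BF]{BF} J.-F. Bony, J. Faupin, \emph{Resolvent smoothness and local decay at low energies for the standard model of non-relativistic QED}, arXiv:1104.3082.

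\bibitem[CFFS]{CFFS} T. Chen, J. Faupin, J. Fr\"ohlich, I. M. Sigal, \emph{Local decay in non-relativistic QED}, Comm. Math. Phys. 309 (2012); arXiv:0911.0828.

\bibitem[CFP]{CFP} T. Chen, J. Fr\"ohlich, A. Pizzo, \emph{Infraparticle scattering states in non-relativistic QED: II. Mass shell properties}, J. Math. Phys. 50 (2009), 012103.

\bibitem[DFP]{DFP} W. De Roeck, J. Fr\"ohlich, A. Pizzo, \emph{Absence of embedded mass shells: Cerenkov radiation and quantum friction}, arXiv:1001.0688.

\bibitem[DS]{DS} M. Duerinckx, C. Shirley, \emph{Cherenkov radiation with massive bosons and quantum friction}, arXiv:2204.00557.

\bibitem[Fr]{Fr} J. Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e A 19 (1973).

\bibitem[FGSc]{FGSc} J. Fr\"ohlich, M. Griesemer, B. Schlein, \emph{Asymptotic completeness for Compton scattering}, Comm. Math. Phys. 252 (2004).

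\bibitem[FGS]{FGS} J. Fr\"ohlich, M. Griesemer, I. M. Sigal, \emph{Spectral theory for the standard model of non-relativistic QED}, Comm. Math. Phys. 283 (2008).

\bibitem[FP]{FP} J. Fr\"ohlich, A. Pizzo, \emph{Renormalized electron mass in nonrelativistic QED}, arXiv:0908.1858.

\bibitem[GGM]{GGM} V. Georgescu, C. G\'erard, J. S. M{\o}ller, \emph{Spectral theory of massless Pauli--Fierz models}, Comm. Math. Phys. 249 (2004).

\bibitem[Ge]{Ge} C. G\'erard, \emph{On the existence of ground states for massless Pauli--Fierz Hamiltonians}, Ann. Henri Poincar\'e 1 (2000).

\bibitem[HS1]{HS1} D. Hasler, O. Siebert, \emph{Ground states for translationally invariant Pauli--Fierz models at zero momentum}, arXiv:2007.01250.

\bibitem[HS2]{HS2} D. Hasler, O. Siebert, \emph{Ground states for infrared renormalized translation-invariant non-relativistic QED}, arXiv:2207.09559.

\bibitem[Hi]{Hi} F. Hiroshima, \emph{Fiber Hamiltonians in non-relativistic quantum electrodynamics}, J. Funct. Anal. 252 (2007).

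\bibitem[LMS]{LMS} M. Loss, T. Miyao, H. Spohn, \emph{Lowest energy states in nonrelativistic QED: atoms and ions in motion}, J. Funct. Anal. 243 (2007).

\bibitem[MR]{MR} J. S. M{\o}ller, M. G. Rasmussen, \emph{The translation invariant massive Nelson model: II. The continuous spectrum below the two-boson threshold}, arXiv:1207.6729.

\bibitem[Mo]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

\bibitem[Pi]{Pi} A. Pizzo, \emph{One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e 4 (2003).

\bibitem[Re]{Re} S.-J. Rey, \emph{The infraparticle edge}, arXiv:2607.13001.

\bibitem[Sa]{Sa} J. Sahbani, \emph{The conjugate operator method for locally regular Hamiltonians}, J. Operator Theory 38 (1997), 297--322.

\end{thebibliography}

\end{document}
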